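\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TNC}{\mathcal{TC}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ule}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spn}{span}
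\DeclareMathOperator{\dep}{dep}

\title[Standard monomials for electroid varieties]{Standard monomials and Koszul filtrations for electroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Lam and Xu found standard monomials and a quadratic Gr\"obner basis for the grove algebra. We extend their theory to every electroid variety, over any commutative ring. The standard monomials are the tuples of nested Dyck paths with no long \emph{V-word}. The Gr\"obner bases have squarefree leading terms and degree at most $n-1$, a bound that is attained. Nevertheless, every electroid variety has a Koszul coordinate ring, which has a linear resolution over the coordinate ring of each larger electroid variety.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Curtis--Ingerman--Morrow \cite{CIM} and Colin de Verdi\`ere--Gitler--Vertigan \cite{CGV} divided the space of planar resistor networks with $n$ boundary nodes into cells. Lam \cite{Lam} compactified this space using the grove measurements of Kenyon--Wilson \cite{KW}. The cells of the compactification are indexed by the matchings $\tau$ on $[2n]$, and their Zariski closures are the \emph{electroid varieties} $\X_\tau$. The largest one, $\X_n$, is a Lagrangian Grassmannian \cite{BGKT,CGS}. This paper describes the equations and the coordinate rings of all the $\X_\tau$.

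\subsection{The grove algebra}
The homogeneous coordinate ring $G_n$ of $\X_n$ is the \emph{grove algebra}. Its generators $L_P$ are indexed by the set $\cC_n$ of Dyck paths of semilength $n$. We write $P\le Q$ when $P$ lies weakly below $Q$, and we call a tuple $\bP=(P_1\le\dots\le P_d)$ a \emph{fan}. Put $L_\bP=L_{P_1}\cdots L_{P_d}$. Our point of departure is the following result.

\begin{theorem}[Gao--Lam--Xu {\cite[Theorem 1.2]{GLX}}]\label{thm:GLX}
Over $\C$, the monomials $L_\bP$ indexed by fans are a basis of $G_n$. The ideal of $\X_n$ has a quadratic Gr\"obner basis, whose leading terms are the $L_PL_Q$ with $P,Q$ incomparable.
\end{theorem}

\subsection{Standard monomials for electroid varieties}
Theorem~\ref{thm:GLX} is the electrical version of Hodge's theorem on the Grassmannian. Hodge's theorem has been extended to all positroid varieties. Knutson--Lam--Speyer \cite{KLS13,KLS14} found their equations and initial ideals, using Richardson varieties and Frobenius splitting. Almousa--Gao--Huang \cite{AGH} then gave Gr\"obner bases, and described the standard monomials as the tableaux avoiding certain \emph{generalized antidiagonals}. These are the closest precedents for our work; see Figure~\ref{fig:analogy}. The following notion takes the place of a generalized antidiagonal. We write $(a,b]=\{a+1,\dots,b\}$.

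\begin{defin}\label{def:Vword}
A \emph{V-word} of length $k$ in a fan $\bP$ consists of positions $x_1<\dots<x_k$, indices $j_1,\dots,j_k$, and an integer $0\le m\le k$, such that
\begin{itemize}
\item[-] step $x_i$ of $P_{j_i}$ is a downstep for $i\le m$, and $j_1\ge\dots\ge j_m$;
\item[-] step $x_i$ of $P_{j_i}$ is an upstep for $i>m$, and $j_{m+1}\le\dots\le j_k$.
\end{itemize}
Let $m_\tau(a,b)$ be the number of pairs of $\tau$ that meet $(a,b]$. The fan $\bP$ is \emph{$\tau$-standard} if, for all $0\le a\le b\le 2n$, each V-word with positions in $(a,b]$ has length at most $m_\tau(a,b)$. An \emph{obstruction} for $\tau$ is a chain $P_1<\dots<P_d$ that is not $\tau$-standard, but whose proper subchains are.
\end{defin}

\begin{figure}[t]
\centering
\begin{tabular}{|c|c|}
\hline
Positroid variety & Electroid variety $\X_\tau$\\
\hline
Semistandard tableau & Fan $\bP$\\
Rank of a cyclic interval & Number $m_\tau(a,b)$\\
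Generalized antidiagonal & V-word\\
Lift to a chain in Bruhat order & Key $\kappa(\bP)$\\
\hline
\end{tabular}
\caption{Standard monomial theory in the two settings}
\label{fig:analogy}
\end{figure}

The ring $\kk[\X_\tau]$ is defined in Section~\ref{sub:grove} for any commutative ring $\kk$. We use the term order of \cite{GLX}, recalled in Section~\ref{sub:order}.

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:degree}]\label{thm:intro-main}
Let $\tau$ be any matching on $[2n]$ and $\kk$ any commutative ring.
\begin{enumerate}
\item The ring $\kk[\X_\tau]$ is the quotient of $G_n\otimes\kk$ by the grove coordinates that vanish on $\X_\tau$.
\item The monomials $L_\bP$ with $\bP$ a $\tau$-standard fan are a $\kk$-basis of $\kk[\X_\tau]$.
\item The ideal of $\X_\tau$ has a Gr\"obner basis consisting of the straightening quadrics \eqref{eq:straight} and the polynomials $F_\bP$ of \eqref{eq:F}, where $\bP$ runs over the obstructions for $\tau$. These polynomials have integer coefficients and do not depend on $\tau$ or $\kk$.
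\item For $n\ge3$ this Gr\"obner basis has degree at most $n-1$. For some $\tau$, the initial ideal has a minimal generator of degree $n-1$.
\end{enumerate}
\end{theorem}

When $\tau$ matches $i$ with $i+n$ for all $i$, every fan is $\tau$-standard. We then recover Theorem~\ref{thm:GLX}, now over $\Z$ and without the Lagrangian Grassmannian.

\subsection{The Koszul property}
By part (4), the word ``quadratic'' in Theorem~\ref{thm:GLX} does not extend to all $\X_\tau$. Rotating the term order does not help: for $n\geq 4$ there is a $\tau$ that needs degree at least $n/2$ for every rotation (Proposition~\ref{prop:degree}). However, the main homological consequence of a quadratic Gr\"obner basis does extend. Recall that a standard graded algebra over a field is \emph{Koszul} if its residue field has a linear free resolution.

\begin{theorem}[Theorem~\ref{thm:koszul}]\label{thm:intro-koszul}
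Over any field $\kk$, each ring $\kk[\X_\tau]$ is Koszul. If $\X_{\tau'}\subset\X_\tau$, then $\kk[\X_{\tau'}]$ has a linear free resolution over $\kk[\X_\tau]$.
\end{theorem}

Both theorems are deduced from a statement in degree two, where the Bush basis of \cite{GLX} is invariant under rotation. Hopkins--Kim--Pfannerer \cite{HKP} used that invariance to prove a cyclic sieving theorem. We use it to move any interval $(a,b]$ to the start of the circle. Theorem~\ref{thm:intro-koszul} then follows from a Koszul filtration in the sense of Conca--Trung--Valla \cite{CTV}, built from all $2n$ rotations of the Dyck order.

We do not settle the following question.

\begin{question}
Does the ideal of each $\X_\tau$ have a quadratic Gr\"obner basis for some other term order, allowed to depend on $\tau$?
\end{question}

\section{Background}\label{sec:background}
In this section we fix notation and prove three lemmas on medial graphs. The lemmas are in essence known; compare \cite{CIM} and \cite[Section 4]{Lam}.

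\subsection{Matchings and Dyck paths}
Place $1,\dots,2n$ clockwise on a circle. \emph{Gap} $a$ is the arc between $a$ and $a+1$, so gaps $0$ and $2n$ coincide. Let $h_\tau(a,b)$ be the number of pairs of $\tau$ that separate gap $a$ from gap $b$. Then $2m_\tau(a,b)=b-a+h_\tau(a,b)$. We write $\tau'\ule\tau$ if $h_{\tau'}\le h_\tau$ everywhere. This relation is invariant under rotation.

The function $P_\tau(b)=h_\tau(0,b)$ is the height function of a Dyck path. If $\tau'\ule\tau$, then $P_{\tau'}\le P_\tau$. The map $\tau\mapsto P_\tau$ is a bijection from noncrossing matchings to $\cC_n$, and we identify these two sets. Writing pairs as $(i,j)$ with $i<j$, we have for $a\le b\le c\le e$
\begin{align}
P_\tau(a)+P_\tau(b)-h_\tau(a,b)&=2\,\#\{(i,j)\in\tau: i\le a,\ b<j\},\label{eq:cover}\\
h_\tau(a,c)+h_\tau(b,e)-h_\tau(a,e)-h_\tau(b,c)&=2\,\#\{(i,j)\in\tau: a<i\le b,\ c<j\le e\}.\label{eq:monge}
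\end{align}
By \eqref{eq:monge}, the function $h_\tau$ determines $\tau$. For a Dyck path $P$, formula \eqref{eq:cover} becomes
\begin{equation}\label{eq:tree}
h_P(a,b)=P(a)+P(b)-2\min_{a\le c\le b}P(c).
\end{equation}
The right side of \eqref{eq:cover} can only decrease as the interval grows. So for $P=P_\tau$ and $a\le a'\le b'\le b$,
\begin{equation}\label{eq:grow}
h_\tau(a,b)\ge h_\tau(a',b')+P(a)-P(a')+P(b)-P(b').
\end{equation}

\subsection{Medial graphs}
A \emph{diagram} $D$ for $\tau$ is a lensless medial graph with medial pairing $\tau$. Thus $D$ consists of $n$ simple strands in the disk that join the pairs of $\tau$, any two of which cross at most once, with no triple points. Its \emph{faces} are the components of the complement.

Each crossing $c$ has two smoothings, to which we attach variables $x_{c,0}$ and $x_{c,1}$. A \emph{state} is a choice of smoothing at each crossing, and its weight is the product of the chosen variables. Let $L_P(D)$ be the total weight of the states that have no closed loop and produce the noncrossing matching $P$. Loopless states correspond to groves in the reduced cactus network with medial graph $D$; see the proof of \cite[Lemma 4.7]{GLX}. So $L_P(D)$ is the grove coordinate of that network, homogenized in each edge weight.

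All curves below avoid the crossings and are transverse to the strands.

\begin{lemma}\label{lem:distance}
Any two faces of a diagram are joined by a curve that crosses once each strand separating them, and meets no other strand.
\end{lemma}
\begin{proof}
Take a simple curve $\gamma$ between the faces with the fewest intersections. Suppose it meets a strand $s$ twice. Two consecutive such intersections cut out arcs $\gamma'\subset\gamma$ and $s'\subset s$ that bound a disk. A strand that crosses $s'$ enters this disk and cannot cross $s$ again, so it crosses $\gamma'$. Rerouting $\gamma$ along the far side of $s'$ therefore saves at least two intersections, a contradiction.
\end{proof}

\begin{lemma}\label{lem:top}
Let $D$ be a diagram for $\tau$.
\begin{enumerate}
\item If $L_Q(D)\neq0$, then $Q\ule\tau$, and in particular $Q\le P_\tau$.
\item $L_{P_\tau}(D)$ is a single monomial with coefficient $1$.
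\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:distance}, some curve from gap $a$ to gap $b$ meets $D$ in $h_\tau(a,b)$ points. It meets every state in the same number of points. This gives (1).

For (2), call the side of a strand that does not contain gap $0$ its \emph{inner} side. Let $\dep(F)$ be the number of strands with the face $F$ on their inner side. The face at gap $b$ has depth $P_\tau(b)$. By Lemma~\ref{lem:distance}, there is a curve from $F$ to gap $0$ along which the depth drops by one at each intersection.

There is also a curve from $F$ to some gap $b$ along which the depth rises by one at each intersection. To see this, consider the strands with $F$ on their inner side. Their inner sides meet the boundary in intervals of gaps. These intervals intersect pairwise, because disjoint intervals give disjoint inner sides. So they have a common gap $b$, and Lemma~\ref{lem:distance} gives the curve. If there are no such strands, take $b=0$.

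The four faces at a crossing have depths $k,k+1,k+2,k+1$ in cyclic order. Call the smoothing that merges the two faces of depth $k+1$ \emph{level}. Suppose a loopless state with matching $Q$ uses the other smoothing somewhere. It then merges a face of depth $k$ with a face $F$ of depth $k+2$. The two curves above join gap $0$ to some gap $b$ with $k+(P_\tau(b)-k-2)$ intersections, so $Q(b)<P_\tau(b)$.

It remains to consider the state in which all smoothings are level. Here the depth is constant on each region and changes by one across each component of the state. If there were a loop, the change of depth on leaving it would be the same at all its points. But a face inside the loop has both a descending and an ascending curve to the boundary. So there is no loop. If $Q$ is the resulting matching, then $Q\ge P_\tau$ since the depth changes by one across each arc, and $Q\le P_\tau$ by (1).
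\end{proof}

The next lemma shows that $\ule$ is the uncrossing order of \cite{Lam}, which is the closure order on the cells.

\begin{lemma}\label{lem:uncross}
Let $D$ be a diagram for $\tau$ and let $\tau'\ule\tau$. Then smoothing some of the crossings of $D$ gives a diagram for $\tau'$.
\end{lemma}
\begin{proof}
Assume $\tau'\ne\tau$. It suffices to smooth one crossing and obtain a diagram for a matching $\tau''$ with $\tau'\ule\tau''$. Label points and gaps periodically by $\Z$. Let $g(i)$ and $g'(i)$ be the partners of $i$ in $\tau$ and $\tau'$, taken between $i$ and $i+2n$. For $a\le b\le a+2n$ put
\[
\eps(a,b)=\tfrac12\bigl(h_\tau(a,b)-h_{\tau'}(a,b)\bigr)=\#\{k>a:g'(k)\le b\}-\#\{k>a:g(k)\le b\}\ge0.
\]
This vanishes when $b-a\le1$ or $b-a\ge 2n-1$.

Choose $(i,b)$ with $\eps(i,b)>0$ and $b-i$ maximal. Then $\eps$ vanishes at $(i-1,b)$, $(i,b+1)$ and $(i-1,b+1)$, which forces $g(i)\le b$ and $g'(i)=b+1$. Hence $\eps(i,c)=\eps(i-1,c)+1>0$ for $g(i)\le c\le b$. Let $j>i$ be least such that $\eps(j,c)=0$ for some $c$ in this range, and fix such a $c$. We have $j<g(i)$, because $\eps(g(i)-1,g(i))=0$. Now
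\begin{multline*}
\#\{k\in[i,j]:c<g(k)\le b+1\}-\#\{k\in[i,j]:c<g'(k)\le b+1\}\\
=\eps(j,b+1)+\eps(i-1,c)\ge0.
\end{multline*}
The index $k=i$ is counted for $g'$ but not for $g$. So there is $k\in(i,j]$ with $g(i)<g(k)\le b+1$. Take the least such $k$.

Since $i<k<g(i)<g(k)<i+2n$, the strands at $i$ and $k$ cross. Smooth their crossing so as to join $i$ to $g(k)$ and $k$ to $g(i)$. This lowers $h$ by $2$ on the pairs of gaps in $[i,k)\times[g(i),g(k))$, where $\eps>0$, and changes no other value. A third strand can cross a new strand twice only if it runs from a point between $i$ and $k$ to a point between $g(i)$ and $g(k)$. The choice of $k$ excludes this.
\end{proof}

\subsection{The grove algebra and electroid varieties}\label{sub:grove}
For a polynomial $f$ in the $L_P$, let $f(D)$ be the result of substituting $L_P(D)$ for $L_P$. The grove algebra $G_n$ is the quotient of $\Z[L_P:P\in\cC_n]$ by the homogeneous $f$ with $f(D)=0$ for all diagrams $D$. This agrees with \cite{GLX}, since every cactus network is equivalent to a reduced one. We write $G_{n,d}$ for the part of degree $d$. Rotation of the disk permutes the $L_P$ and defines an automorphism $\chi$ of $G_n$. For $\cU\subset\cC_n$, let $\langle\cU\rangle\subset G_n$ be the ideal generated by the $L_P$ with $P\in\cU$.

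Given a diagram $D$ for $\tau$, let $\kk[\X_\tau]$ be the subalgebra of $\kk[t,x_{c,0},x_{c,1}]$ generated by the elements $tL_P(D)$. For $\kk=\C$ this is the coordinate ring of the Zariski closure of the cell of $\tau$. Theorem~\ref{thm:main} will show that it does not depend on $D$.

\subsection{The term order}\label{sub:order}
Fix a total order $\preccurlyeq$ on $\cC_n$ that refines $\le$, for instance the lexicographic order used in \cite{GLX}. For two monomials of the same degree, write $M\prec M'$ if the largest path at which their exponents differ has the larger exponent in $M'$. This order is compatible with multiplication, and we transfer it to fans. As in \cite{GLX}, the \emph{leading term} of a homogeneous polynomial is its \emph{smallest} term. This is a reverse lexicographic term order.

\section{Combinatorics of keys and V-words}\label{sec:keys}
In this section we attach a matching to each fan and express Definition~\ref{def:Vword} through it. The construction is modeled on the minimal defining chains of Lakshmibai--Seshadri \cite{LS86} and the keys of Lascoux--Sch\"utzenberger \cite{LS90}.

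\subsection{The key of a fan}
\begin{lemma}\label{lem:lift}
Let $\tau$ be a matching and $P\ge P_\tau$ a Dyck path. There is a matching $\tau\star P$ with
\begin{equation}\label{eq:lift}
h_{\tau\star P}(a,b)=\max_{a\le a'\le b'\le b}\bigl\{h_\tau(a',b')+P(a)-P(a')+P(b)-P(b')\bigr\}.
\end{equation}
It satisfies $\tau\ule\tau\star P$ and $P_{\tau\star P}=P$.
\end{lemma}
\begin{proof}
Let $h(a,b)$ be the right side of \eqref{eq:lift}. Put $\varphi(a,b)=h_\tau(a,b)-P(a)-P(b)$, and let $\psi(a,b)$ be the maximum of $\varphi$ over the subintervals of $[a,b]$. Then $h(a,b)=P(a)+P(b)+\psi(a,b)$. By \eqref{eq:cover} we have $\varphi\le0$, with equality at $(0,0)$ and $(2n,2n)$. Hence $h(0,b)=h(b,2n)=P(b)$. It is also clear that $h(a,a)=0$, $h(a,a+1)=1$, and $h(a,b)\equiv b-a \pmod 2$.

We claim that for $a\le b\le c\le e$,
\begin{equation}\label{eq:psi}
\psi(a,c)+\psi(b,e)\ge\psi(a,e)+\psi(b,c).
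\end{equation}
Let $[x,y]\subset[a,e]$ and $[x',y']\subset[b,c]$ attain the two maxima on the right. If $y\le c$ or $x\ge b$, then one of these intervals lies in $[a,c]$ and the other in $[b,e]$, and we are done. Otherwise $x<x'\le y'<y$. Then \eqref{eq:monge} gives $\varphi(x,y)+\varphi(x',y')\le\varphi(x,y')+\varphi(x',y)$, which proves the claim.

Put $r(a,b)=(b-a-h(a,b))/2$. For $i<j$, the integer
\[
n_{ij}=r(i-1,j)-r(i,j)-r(i-1,j-1)+r(i,j-1)
\]
is nonnegative by \eqref{eq:psi}, and $r(a,b)=\sum_{a<i<j\le b}n_{ij}$. The sum $\sum_in_{ij}=r(0,j)-r(0,j-1)$ is $1$ if step $j$ of $P$ is a downstep and $0$ otherwise. Likewise $\sum_jn_{ij}$ is $1$ if step $i$ is an upstep and $0$ otherwise. So the pairs with $n_{ij}=1$ form a matching with function $h$ and path $P$. Taking $(a',b')=(a,b)$ in \eqref{eq:lift} gives $h\ge h_\tau$.
\end{proof}

By \eqref{eq:grow}, $\tau\star P$ is the least matching above $\tau$ whose path is $P$.

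\begin{defin}
The \emph{key} of a fan $\bP=(P_1\le\dots\le P_d)$, $d\ge1$, is the matching
\[
\kappa(\bP)=(\cdots((P_1\star P_2)\star P_3)\cdots)\star P_d .
\]
\end{defin}

\begin{prop}\label{prop:Vword}
The longest V-word of $\bP$ with positions in $(a,b]$ has length $m_{\kappa(\bP)}(a,b)$. Hence $\bP$ is $\tau$-standard if and only if $\kappa(\bP)\ule\tau$.
\end{prop}
\begin{proof}
By \eqref{eq:tree} and \eqref{eq:lift}, $h_{\kappa(\bP)}(a,b)$ is the maximum of
\[
\sum_{j=1}^d\bigl(P_j(a_j)-P_j(a_{j-1})\bigr)+\sum_{j=1}^d\bigl(P_j(b_j)-P_j(b_{j-1})\bigr)
\]
over all $a=a_d\le\dots\le a_0=b_0\le\dots\le b_d=b$. Such a sequence assigns a path to each position of $(a,b]$. The indices weakly decrease to the left of gap $a_0$ and weakly increase to its right. A position contributes $+1$ if it is a downstep on the left or an upstep on the right, and $-1$ otherwise. The positions contributing $+1$ form a V-word, and every V-word is contained in one of this form. So $h_{\kappa(\bP)}(a,b)=2v-(b-a)$, where $v$ is the greatest length of a V-word.
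\end{proof}

\begin{ex}
Let $n=3$ and $\tau=(15|24|36)$, so that $m_\tau(1,4)=2$. The path $UDUUDD$ reads $DUU$ in positions $2,3,4$, so it is an obstruction. The chain $UDUDUD<UUDUDD$ is also an obstruction: read $DU$ from the first path and $U$ from the second. In terms of noncrossing partitions, these are the leading terms of the equations
\[
L_{1|23}=0,\qquad L_{1|2|3}L_{123}-L_{12|3}L_{13|2}=0
\]
of $\X_\tau$.
\end{ex}

\subsection{The size of an obstruction}
\begin{prop}\label{prop:degree}
Let $n\ge2$.
\begin{enumerate}
\item Every obstruction consists of at most $n-1$ paths.
\item Some matching has an obstruction with $n-1$ paths.
\item For $n\ge4$ there is a matching such that each of its rotations has an obstruction with at least $n/2$ paths.
\end{enumerate}
\end{prop}
\begin{proof}
(1) An obstruction for $\tau$ has a V-word of length $k=m_\tau(a,b)+1\ge2$ in some interval $(a,b]$. By Proposition~\ref{prop:Vword}, $k\le n$. Remove the last down letter or the first up letter, say at position $x$. Let $j$ be the least index among the remaining letters, and insert step $x$ of $P_j$. Whether this step goes up or down, the result is a V-word of length $k$. It uses at most $k-1$ paths, and by minimality it uses all of them.

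For (2) and (3), consider the chain $Z_1<\dots<Z_{n-1}$, where $Z_k=U^k(DU)^{n-k}D^k$. Say that a V-word \emph{fills} an interval if it uses every position of it. For $1\le a\le n-1$, this chain has a V-word filling $(a,a+n]$. It takes downsteps at positions $a+1,\dots,2a$ from $Z_a,\dots,Z_1$, and upsteps at positions $2a+1,\dots,a+n$ from $Z_1,\dots,Z_{n-a}$.

Conversely, let a V-word in this chain fill $(a,a+n]$, where $0\le a\le n-1$. Let $k_p$ be its index at position $p$. If step $p$ of $Z_k$ goes up and $k<p$, then $k\equiv p\pmod2$, so $k\le p-2$. Since $k_{a+n}<a+n$, descending induction gives $k_p\le p-2$ and $k_p\equiv p\pmod 2$ for all up letters. So the up letters come from distinct paths. By reflection, so do the down letters. The V-word therefore uses at least $n/2$ paths. If $a=1$, it has at most one down letter, because only $Z_1$ goes down at position $2$. It then uses all $n-1$ paths.

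The matching $\{(i,i+n)\}$ has the largest possible function $h$. Replacing $(a,a+n)$ and $(a+1,a+n+1)$ by $(a,a+n+1)$ and $(a+1,a+n)$ lowers $h(a,a+n)$ by $2$ and changes no other value. Doing this for $a=1$ gives a matching whose standard fans are those with no V-word filling $(1,n+1]$. This proves (2).

Doing it for both $a=1$ and $a=3$ proves (3). Indeed, after any rotation the standard fans are those with no V-word filling either of two distinct intervals $(a,a+n]$ with $0\le a\le n-1$. One of the two has $a\ne0$. So the chain of the $Z_k$ contains an obstruction, which has at least $n/2$ paths.
\end{proof}

\section{The Bush basis over the integers}\label{sec:bush}
In this section we construct functionals that are triangular on the monomials $L_\bP$. We use them to describe $G_{n,2}$ and certain ideals of $G_n$ over $\Z$.

\subsection{Triangularity}
\begin{prop}\label{prop:triangular}
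Let $\bP$ be a fan of $d$ paths and $D$ a diagram for a matching $\tau$ with $\kappa(\bP)\ule\tau$. There is a monomial $w$ in the $x_{c,0},x_{c,1}$ with the following property. For a monomial $M$ of degree $d$ in the grove coordinates, the coefficient of $w$ in $M(D)$ is $1$ if $M=L_\bP$, and is $0$ if $M\succ L_\bP$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:uncross}, smoothing some crossings of $D$ gives a diagram $D'$ for $\kappa(\bP)$. Let $y$ be the product of the variables of these smoothings. For any monomial $w'$ in the variables of $D'$, the coefficient of $y^dw'$ in $M(D)$ equals that of $w'$ in $M(D')$. So we may assume $\tau=\kappa(\bP)$, and then $P_\tau=P_d$.

By Lemma~\ref{lem:top}, $u=L_{P_d}(D)$ is a monomial. Put $\bP'=(P_1,\dots,P_{d-1})$. If $d=1$, let $w'=1$. Otherwise $\kappa(\bP')\ule\tau$, and induction provides a monomial $w'$ for $\bP'$ and $D$. Set $w=uw'$.

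Suppose $M\succcurlyeq L_\bP$ and $M(D)\neq0$. By Lemma~\ref{lem:top}, all paths in $M$ lie weakly below $P_d$. Hence $M=L_{P_d}M'$ with $M'\succcurlyeq L_{\bP'}$. The coefficient of $w$ in $M(D)=uM'(D)$ is the coefficient of $w'$ in $M'(D)$, and the claim follows.
\end{proof}

For each fan $\bP$, fix a diagram $D_\bP$ for $\kappa(\bP)$ and a monomial $w$ as above. Let $\mu_\bP:G_{n,d}\to\Z$ send $f$ to the coefficient of $w$ in $f(D_\bP)$. The matrix
\[
N(\bQ,\bP)=\mu_\bQ(L_\bP)
\]
counts $d$-tuples of groves with a given total weight. Its diagonal entries are $1$, and it vanishes unless $\bP\preccurlyeq\bQ$. In particular the $L_\bP$ are linearly independent. Inverting $N$, we define
\begin{equation}\label{eq:F}
F_\bP=\sum_{k\ge0}\ \sum_{\bP=\bQ_0\prec\bQ_1\prec\dots\prec\bQ_k}(-1)^kN(\bQ_k,\bQ_{k-1})\cdots N(\bQ_1,\bQ_0)\,L_{\bQ_k}.
\end{equation}
Then $F_\bP$ has leading term $L_\bP$, and $\mu_\bQ(F_\bP)=\delta_{\bQ,\bP}$.

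\subsection{Degree two}
Let $\TNC_n$ be the set of matchings with no three pairwise crossing pairs. It is closed under rotation, and each $\xi\in\TNC_n$ has a unique diagram $D_\xi$ \cite[Proposition 3.4]{GLX}. For $f\in G_{n,2}$, let $\beta_\xi(f)$ be the coefficient of $\prod_cx_{c,0}x_{c,1}$ in $f(D_\xi)$. Thus $\beta_\xi(L_PL_Q)$ counts pairs of opposite loopless resolutions of $\xi$; it is the number $a_{\xi,(\sigma,\sigma')}$ of \cite{GLX}. We use two published results.

\begin{enumerate}
\item[(A)] \cite[Theorem 4.8]{GLX} For each diagram $D$ there are integer polynomials $B_\xi(D)$ such that $f(D)=\sum_{\xi\in\TNC_n}\beta_\xi(f)B_\xi(D)$ for all $f\in G_{n,2}$.
\item[(B)] \cite[Corollary 5.4]{CDDSY}, \cite[Theorems 3.1 and 3.2]{GLX} There is a bijection from $\TNC_n$ to the fans $(P_1\le P_2)$ under which $P_2=P_\xi$.
\end{enumerate}

An \emph{upper set} is a subset of $\cC_n$ that is closed upward under $\le$.

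\begin{prop}\label{prop:bush}
The monomials $L_{P_1}L_{P_2}$ with $P_1\le P_2$ are a $\Z$-basis of $G_{n,2}$. There is a second $\Z$-basis $\{B_\xi\}$, dual to $\{\beta_\xi\}$, and $\chi(B_\xi)=B_{\chi(\xi)}$. For every upper set $\cU$,
\begin{equation}\label{eq:three}
\spn\{L_{P_1}L_{P_2}:P_1\le P_2,\ P_2\in\cU\}=\langle\cU\rangle\cap G_{n,2}=\spn\{B_\xi:P_\xi\in\cU\}.
\end{equation}
\end{prop}
\begin{proof}
Let $\beta=(\beta_\xi)_\xi$, and let $\mu=(\mu_\bP)_\bP$ with $\bP$ running over fans of two paths. By (A), $\beta$ is injective on $G_{n,2}$, and $\mu=A\beta$ for an integer matrix $A$. By (B), $A$ is square. Let $S\subset G_{n,2}$ be the span of the $L_\bP$. The matrix of $\mu|_S$ is unitriangular, so $\beta|_S:S\to\Z^{\TNC_n}$ is an isomorphism. Since $\beta$ is injective, $S=G_{n,2}$. The dual basis $\{B_\xi\}$ is the Bush basis of \cite{GLX}. It is permuted by $\chi$ because the diagrams $D_\xi$ are.

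In \eqref{eq:three}, the first group is contained in the second. The second is contained in the third: if $Q\in\cU$ and $P_\xi\notin\cU$, then $L_Q(D_\xi)=0$ by Lemma~\ref{lem:top}. The first and third groups are direct summands of $G_{n,2}$, and they have the same rank by (B). So all three are equal.
\end{proof}

By Lemma~\ref{lem:top}, for any two paths $P$ and $Q$,
\begin{equation}\label{eq:product}
L_PL_Q\in\spn\{B_\xi: P\ule\xi\text{ and }Q\ule\xi\}.
\end{equation}
Let $P$ and $Q$ be incomparable, and apply \eqref{eq:three} to the set of their common upper bounds. We obtain a \emph{straightening quadric}
\begin{equation}\label{eq:straight}
L_PL_Q-\sum_{R_1\le R_2,\ R_2>P,\ R_2>Q}c_{R_1,R_2}L_{R_1}L_{R_2}\qquad(c_{R_1,R_2}\in\Z)
\end{equation}
that vanishes in $G_n$. Its leading term is $L_PL_Q$.

\begin{cor}\label{cor:ASL}
The $L_\bP$ are a $\Z$-basis of $G_n$, and so are the $F_\bP$. Each monomial $M$ is an integer combination of the $L_\bP\succcurlyeq M$. For an upper set $\cU$, the ideal $\langle\cU\rangle$ is spanned by the $L_\bP$ whose top path lies in $\cU$.
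\end{cor}
\begin{proof}
If a monomial has two incomparable factors, then \eqref{eq:straight} rewrites it in terms of larger monomials. The process terminates, and it preserves the property of having a factor in $\cU$. Independence was noted above.
\end{proof}

\section{Tableaux basis of an electroid variety}\label{sec:tableaux}
In this section we prove Theorem~\ref{thm:intro-main}. For gaps $a\le b$ and an integer $t$, put
\[
J(a,b;t)=\langle\{Q:h_Q(a,b)\ge t\}\rangle .
\]
We write $\langle>P\rangle$ for the ideal generated by the $L_Q$ with $Q>P$.

\subsection{Multiplication by a grove coordinate}
The following lemma is the key step, and it is where rotation enters.

\begin{lemma}\label{lem:key}
Let $P$ be a Dyck path, $a\le a'\le b'\le b$, and $t=t'+P(a)-P(a')+P(b)-P(b')$. Then
\[
L_P\cdot J(a',b';t')\subset J(a,b;t)+\langle>P\rangle .
\]
\end{lemma}
\begin{proof}
Let $h_Q(a',b')\ge t'$. By \eqref{eq:product}, it suffices to treat each $B_\xi$ with $P\ule\xi$ and $Q\ule\xi$. Such a $\xi$ has $P_\xi\ge P$ and $h_\xi(a',b')\ge t'$. If $P_\xi>P$, then $B_\xi\in\langle>P\rangle$ by \eqref{eq:three}.

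If $P_\xi=P$, then $h_\xi(a,b)\ge t$ by \eqref{eq:grow}. Rotate the disk so that gap $a$ becomes gap $0$. Then $h(a,b)$ becomes the height of the path at $b-a$, and the paths of height at least $t$ there form an upper set. Rotation permutes the Bush basis, so \eqref{eq:three} gives $B_\xi\in J(a,b;t)$.
\end{proof}

\begin{prop}\label{prop:reduce}
If $h_{\kappa(\bP)}(a,b)\ge t$, then $L_\bP\in J(a,b;t)+\spn\{L_\bQ:\bQ\succ\bP\}$.
\end{prop}
\begin{proof}
We use induction on the number $d$ of paths. The case $d=1$ is the definition of $J(a,b;t)$. Write $\bP=(\bP',P)$, so that $\kappa(\bP)=\kappa(\bP')\star P$. Choose $a',b'$ attaining the maximum in \eqref{eq:lift}, and put $t'=h_{\kappa(\bP')}(a',b')$. By induction,
\[
L_{\bP'}\in J(a',b';t')+\spn\{L_{\bQ'}:\bQ'\succ\bP'\}.
\]
Multiply by $L_P$. By Lemma~\ref{lem:key}, the first summand lands in $J(a,b;t)+\langle>P\rangle$. By Corollary~\ref{cor:ASL}, the degree $d$ part of $\langle>P\rangle$ is spanned by certain $L_\bQ$ with $\bQ\succ\bP$. Each monomial $L_PL_{\bQ'}$ is larger than $L_\bP$, so it too is a combination of such $L_\bQ$.
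\end{proof}

\subsection{Standard monomials and Gr\"obner bases}
A \emph{rank set} is a set $\Sigma$ of matchings defined by a list of conditions $h(a_i,b_i)\le t_i$. Rank sets are closed downward under $\ule$, and a rotation of a rank set is a rank set. Put
\[
J_\Sigma=\langle\{Q\in\cC_n:Q\notin\Sigma\}\rangle=\sum_iJ(a_i,b_i;t_i+1).
\]
We write $J_\tau$ when $\Sigma=\{\eta:\eta\ule\tau\}$.

\begin{prop}\label{prop:basis}
Let $\Sigma$ be a rank set and $\cU$ an upper set. Then $G_n/(J_\Sigma+\langle\cU\rangle)$ is free over $\Z$. A basis consists of $1$ and the $L_\bP$ with $\kappa(\bP)\in\Sigma$ and $P_d\notin\cU$. The polynomials $F_\bP$ indexed by the remaining fans are a basis of $J_\Sigma+\langle\cU\rangle$.
\end{prop}
\begin{proof}
Call the listed fans good. If $P_d\in\cU$, then $L_\bP$ vanishes in the quotient. If $\kappa(\bP)\notin\Sigma$, then Proposition~\ref{prop:reduce} expresses $L_\bP$ in the quotient through larger fans. So the good monomials span.

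Let $\bP$ be good. If $L_Q(D_\bP)\ne0$, then $Q\ule\kappa(\bP)$ and $Q\le P_d$, so $Q\in\Sigma$ and $Q\notin\cU$. Thus $\mu_\bP$ vanishes on the ideal. Since $N$ is unitriangular, the good monomials are a basis of the quotient, and the good $\mu_\bP$ are a basis of its dual in each degree. The ideal is therefore the common kernel of the good $\mu_\bP$, which is spanned by the remaining $F_\bP$.
\end{proof}

\begin{theorem}\label{thm:main}
For any commutative ring $\kk$, we have $\kk[\X_\tau]=(G_n/J_\tau)\otimes\kk$. This ring has a basis consisting of the $L_\bP$ with $\bP$ a $\tau$-standard fan. The quadrics \eqref{eq:straight} and the $F_\bP$ with $\bP$ an obstruction for $\tau$ form a monic Gr\"obner basis of the kernel of $\kk[L_P:P\in\cC_n]\to\kk[\X_\tau]$.
\end{theorem}
\begin{proof}
Let $D$ be any diagram for $\tau$. By Lemma~\ref{lem:top}, evaluation at $D$ induces a surjection $(G_n/J_\tau)\otimes\kk\to\kk[\X_\tau]$. By Propositions~\ref{prop:Vword} and \ref{prop:basis}, the $\tau$-standard monomials are a basis of the source. Proposition~\ref{prop:triangular}, applied to $D$, exhibits a unitriangular matrix of coefficients of their images in each degree. So the images are independent over $\kk$, and the surjection is an isomorphism.

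The listed polynomials lie in the kernel by Proposition~\ref{prop:basis}. Repeating a path in a fan does not change the lengths of its V-words, and deleting a path cannot increase them. Hence a monomial is divisible by none of the leading terms exactly when it is $\tau$-standard. Those monomials are a basis of the quotient, so we have a Gr\"obner basis.
\end{proof}

Each obstruction is a minimal generator of the initial ideal. So Proposition~\ref{prop:degree} gives part (4) of Theorem~\ref{thm:intro-main}, and the proof of that theorem is complete. Since the ideals $J_\tau$ are spanned by subsets of the one basis $\{F_\bP\}$, we also obtain the following.

\begin{cor}
The coordinate ring of any union of electroid varieties has a basis consisting of the $L_\bP$ that are standard for at least one of them.
\end{cor}

\begin{remark}
Lam \cite{Lam} defines $\X_\tau$ as the intersection of $\X_n\subset\Gr(n-1,2n)$ with the positroid variety whose positive cell contains the cell of $\tau$. We check that this is the same scheme. That positroid variety is cut out by the Pl\"ucker coordinates $\Delta_I$ vanishing on its positive cell \cite{KLS13}. On $\X_n$, $\Delta_I$ is the sum of the $L_R$ such that each region of $R$ contains exactly one gap outside $I$. So the ideal of the intersection is generated by the $\Delta_I$ all of whose terms lie in $J_\tau$.

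Conversely, suppose $h_P(a,b)>h_\tau(a,b)$, and rotate so that $a=0$. Let $I(Q)$ be the set of nonzero gaps that precede an upstep of $Q$. Then $L_Q$ occurs in $\Delta_{I(Q)}$. If $L_R$ occurs too, then counting the gaps in $[k,2n]$ outside $I(Q)$ gives $Q(k)\le R(k)$ for all $k$. Hence the $\Delta_{I(Q)}$ with $Q(b)>h_\tau(0,b)$ span the same space as the corresponding $L_Q$, and this space contains $L_P$.
\end{remark}

\section{Koszul filtrations}\label{sec:koszul}
In this section we prove Theorem~\ref{thm:intro-koszul}. We work over a field $\kk$, and all rings and ideals are tensored with $\kk$.

\subsection{Colon ideals}
For a rank set $\Sigma$ and a Dyck path $P$, put
\[
\Sigma^P=\{\eta: P_\eta\le P\text{ and }\eta\star P\in\Sigma\}.
\]
By \eqref{eq:lift}, an upper bound on a value of $h_{\eta\star P}$ amounts to a list of upper bounds on values of $h_\eta$. So $\Sigma^P$ is again a rank set. It is contained in $\Sigma$, since $\eta\ule\eta\star P$.

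\begin{lemma}\label{lem:colon}
Let $\Sigma$ be a rank set and $\cU$ an upper set. Let $P\in\Sigma$ be a Dyck path that is maximal in $\cC_n\setminus\cU$. Then
\[
(J_\Sigma+\langle\cU\rangle):L_P=J_{\Sigma^P}.
\]
\end{lemma}
\begin{proof}
Write $I=J_\Sigma+\langle\cU\rangle$, and note that $\langle>P\rangle\subset I$. Let $Q\notin\Sigma^P$ be a Dyck path. If $Q\not\le P$, then $L_PL_Q\in\langle>P\rangle$, either because $Q>P$ or by \eqref{eq:straight}. If $Q\le P$, then $Q\star P$ violates one of the conditions $h(a,b)\le t$ defining $\Sigma$. By \eqref{eq:lift} and Lemma~\ref{lem:key}, we get $L_PL_Q\in J(a,b;t+1)+\langle>P\rangle\subset I$. So multiplication by $L_P$ induces a map $G_n/J_{\Sigma^P}\to G_n/I$.

By Proposition~\ref{prop:basis}, the source has a basis consisting of $1$ and the $L_\bQ$ with $\kappa(\bQ)\in\Sigma^P$. For such $\bQ$, the tuple $(\bQ,P)$ is a fan with key $\kappa(\bQ)\star P\in\Sigma$ and top path $P\notin\cU$. Also $P\in\Sigma$. So the map sends this basis to distinct elements of the basis of $G_n/I$, and it is injective.
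\end{proof}

\subsection{The filtration}
Cutting the circle at gap $c$ instead of gap $0$ gives another Dyck order $\le_c$ on noncrossing matchings. Explicitly, $P\le_cQ$ if $h_P(c,b)\le h_Q(c,b)$ for every gap $b$. By applying a power of $\chi$, we see that Lemma~\ref{lem:colon} holds for each $\le_c$, with $\Sigma^P$ computed from that cut.

Fix a rank set $\Sigma_0$. Let $\cF$ be the family of ideals $J_\Sigma+\langle\cU\rangle$, where $\Sigma\subset\Sigma_0$ is a rank set and $\cU$ is an upper set for some $\le_c$. These ideals are generated by grove coordinates and contain $J_{\Sigma_0}$. The family includes $J_{\Sigma_0}$ itself and the homogeneous maximal ideal. The next statement says that it is a Koszul filtration of $G_n/J_{\Sigma_0}$.

\begin{prop}\label{prop:filtration}
If $I\in\cF$ and $I\ne J_{\Sigma_0}$, there are $I'\in\cF$ and a path $P$ such that $I=I'+(L_P)\ne I'$ and $I':L_P\in\cF$.
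\end{prop}
\begin{proof}
We first show that $I$ can be written as $J_\Sigma+\langle\cU\rangle$ with $I\ne J_\Sigma$. If the given expression for $I$ is not of this kind, then $I$ is the ideal of a rank set contained in $\Sigma_0$. Take a shortest list of conditions which, together with those of $\Sigma_0$, defines a rank set with ideal $I$. The list is nonempty. Let $h(a,b)\le t$ be its last condition, and let $\Sigma$ be the rank set obtained by omitting it. Then $I\neq J_\Sigma$, and $I=J_\Sigma+\langle\cU\rangle$ for $\cU=\{Q:h_Q(a,b)>t\}$. This is an upper set for $\le_a$.

Now keep $\Sigma$ and the cut fixed, and take the upper set $\cU$ as small as possible. It is nonempty. Let $P$ be a minimal element of $\cU$, and put $I'=J_\Sigma+\langle\cU\setminus\{P\}\rangle$. Then $I'\in\cF$ and $I'\ne I$, so $P\in\Sigma$. By Lemma~\ref{lem:colon}, $I':L_P=J_{\Sigma^P}$, which lies in $\cF$.
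\end{proof}

\begin{theorem}\label{thm:koszul}
For every rank set $\Sigma_0$, the ring $R=G_n/J_{\Sigma_0}$ is Koszul, and $G_n/I$ has a linear free resolution over $R$ for each $I\in\cF$. In particular, $\kk[\X_\tau]$ is Koszul, and $\kk[\X_{\tau'}]$ has a linear free resolution over $\kk[\X_\tau]$ whenever $\tau'\ule\tau$.
\end{theorem}
\begin{proof}
We recall the argument of \cite{CTV}. We show that $\Tor_i^R(G_n/I,\kk)$ is concentrated in degree $i$ for all $I\in\cF$. We use induction on $i$, and for fixed $i$ on the dimension of the degree one part of $I$. The cases $i=0$ and $I=J_{\Sigma_0}$ are clear. Otherwise, Proposition~\ref{prop:filtration} gives an exact sequence of $R$-modules
\[
0\to\bigl(G_n/(I':L_P)\bigr)(-1)\to G_n/I'\to G_n/I\to0 .
\]
It places $\Tor_i^R(G_n/I,\kk)$ between $\Tor_i^R(G_n/I',\kk)$ and $\Tor_{i-1}^R(G_n/(I':L_P),\kk)(-1)$ in a long exact sequence. By induction, both of these are concentrated in degree $i$.

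Taking $I$ to be the maximal ideal shows that $R$ is Koszul. For the last assertion, take $\Sigma_0=\{\eta:\eta\ule\tau\}$ and $I=J_{\tau'}$, and apply Theorem~\ref{thm:main}.
\end{proof}

The Betti numbers of these resolutions are thus determined by V-words. Let $H_\tau(z)=\sum_\bP z^{d}$, summed over the $\tau$-standard fans $\bP$ with $d\ge0$ paths.

\begin{cor}
For $\tau'\ule\tau$ and any field $\kk$,
\[
\sum_{i\ge0}\dim\Tor_i^{\kk[\X_\tau]}\bigl(\kk[\X_{\tau'}],\kk\bigr)\,z^i=\frac{H_{\tau'}(-z)}{H_\tau(-z)} .
\]
\end{cor}
\begin{proof}
Take Hilbert series in the minimal resolution, which is linear.
\end{proof}

\end{document}
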